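\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\begin{center}
\textbf{FLAVOR STRUCTURE OF THE NUCLEON SEA IN A STATISTICAL DESCRIPTION
WITH EXACT QUANTUM NUMBERS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The quantum statistical approach obtains the asymmetries of the light sea from
Fermi-Dirac functions with fitted potentials, for which the conservation laws
hold at best on average. We derive these asymmetries for a finite Fermi system
with exact momentum, baryon number, color and isospin, and with an arbitrary
one-particle spectrum. We prove that $\bar d\ge\bar u$ at every $x$ and $k_T$,
even with forces which favor quark clusters of low isospin. The inequality
$\Delta\bar u\ge\Delta\bar d$ follows from the sign of $g_A$. When color is
summed over instead of projected, we obtain the sharp, parameter-free bounds
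$\bar d/\bar u\le2$ and $d/u\ge5/13$. No functional form is assumed and nothing
is fitted.
\end{abstract}

\section{Short review of the statistical approach and its exact form}

In the approach of Bourrely, Buccella and Soffer \cite{bbs,sbb}, the
non-diffractive parts of the light distributions of helicity $h$ are, at the
input scale,
\begin{equation}
xq^h=\frac{AX^h_{0q}\,x^b}{e^{(x-X^h_{0q})/\bar x}+1}~,\qquad
x\bar q^h=\frac{\bar A\,(X^{-h}_{0q})^{-1}x^{\bar b}}{e^{(x+X^{-h}_{0q})/\bar x}+1}~.
\label{fd}
\end{equation}
The fitted ordering of the potentials $X^h_{0q}$ gives $\bar d>\bar u$ and
$\Delta\bar u>0>\Delta\bar d$. SeaQuest \cite{seaquest} and STAR \cite{star}
have since supported these predictions. The most recent fits \cite{bs15,b26}
keep the form (\ref{fd}).

Eq.~(\ref{fd}) is a grand canonical ansatz, whereas the proton has only three
net quarks. In such an ensemble the valence numbers fluctuate, the state is
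neither a color singlet nor an isospin doublet, and the distributions do not
vanish at $x=1$. These defects could affect the sign of the asymmetry. Field
and Feynman \cite{ff} inferred $\bar d>\bar u$ from the Pauli principle, but
perturbative pair creation in a properly antisymmetrized proton gives the
opposite sign \cite{dg,st}.

Earlier work removes the difficulty only in part. Bhalerao \cite{bha} derived
the ordering of the potentials from number constraints, still imposed on
average. The detailed balance model \cite{zzm} conserves flavor and momentum
exactly, but it counts partons classically. Color and spin weights have been
added for its lowest Fock states \cite{su}. Antisymmetrized five-quark states
have been computed in specific dynamical models, for example in \cite{hswz}. We
are not aware of a proof of the sign for a Fermi system with any number of
partons and exact color and isospin. We shall give one, using the method of
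projected ensembles \cite{rt}.

Let us fix an arbitrary finite set of light-front momenta $(x,\vec k_T)$ with
$x>0$. A {\it cell} $c$ is one of these momenta together with the label
``light quark'' or ``light antiquark''. It has twelve one-particle states, so
its Fock space is $\Lambda(\mathbb C^4\otimes\mathbb C^3)$, or the conjugate
space for antiquarks. Here $\mathbb C^4$ carries flavor and helicity, and
$\mathbb C^3$ carries color. Gluons and heavier quark pairs form a further
factor. We keep the states with $\sum x\le1$, which span a space of finite
dimension.

Each cell has its own flavor-helicity group $U(4)_c$. This group contains the
occupation number $n_c$ and the isospin $\vec I^{\,c}$ of the cell. The mean
value of $2I_3^c$ is $u-d$ for a quark cell and $\bar d-\bar u$ for an antiquark
cell.

We call {\it statistical weight} any operator $W\ge0$ which commutes with every
$U(4)_c$ and is supported on net light quark number three. This is the
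statistical hypothesis: the weight does not distinguish the flavor and helicity
states inside a cell. The unpolarized proton is described by
\begin{equation}
\rho=\frac{W\,\Phi\,\Pi}{\Tr W\,\Phi\,\Pi}~,
\label{rho}
\end{equation}
where $\Pi$ projects on total isospin $I=I_3=1/2$. We shall also consider the
weaker choice $\Pi\to\Pi'$, the projector on $I_3=1/2$ alone. It fixes the
valence numbers to be exactly 2 and 1.

The basic example has $\Phi=1$, with $W$ the projector on color singlets of net
light quark number three which obey
\begin{equation}
\sum_i x_i=1~,\qquad \sum_i\vec k_{Ti}=0~,\qquad \sum_i k_{Ti}^2/x_i=M^2~,
\label{cons}
\end{equation}
or a shell below $M^2$ in place of the last condition. Then $\rho$ is the state
of maximal entropy with these exact quantum numbers. One may multiply $W$ by any
non-negative function of the occupation numbers. One may also include color
forces, through a factor $\exp(-\sum V_{cc'}T^a_cT^a_{c'})$.

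The factor $\Phi$ allows for isospin-dependent forces. Choose a family of sets
$S$ of cells, any two of which are nested or disjoint, and put
\begin{equation}
\Phi=\prod_S\phi_S(J_S)~.
\end{equation}
Here $J_S$ is the total isospin of the cells in $S$, and each $\phi_S\ge0$ is
non-increasing. For instance, suppose that two quarks in one cell are forced
into $J=0$. The third quark of a three-quark state is then always a $u$, which
is the usual diquark mechanism for a small $d/u$ \cite{close}. The three factors
in Eq.~(\ref{rho}) commute.

All the results below hold cell by cell. They therefore hold in any bin of $x$
and $k_T$, and in any limit of infinitely many cells.

\section{Results on the flavor and helicity asymmetries}

We begin with the unpolarized sea.

\medskip\noindent{\bf Theorem 1.} {\it In the state (\ref{rho}), with $\Pi$ or
$\Pi'$, one has $\langle I_3^c\rangle\ge0$ for every cell which belongs to none
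of the sets $S$. Thus, if these sets contain only quark cells,
\begin{equation}
\bar d(x,k_T)\ \ge\ \bar u(x,k_T)\qquad\mbox{for all }x,k_T~.
\end{equation}
If $\Phi=1$, one also has $u(x,k_T)\ge d(x,k_T)$.}

\medskip
The proof rests on a property of Wigner supermultiplets. Their spin-isospin
content is a classical subject \cite{racah}, but we have not seen this property
stated, so we derive it directly.

\medskip\noindent{\bf Lemma.} {\it Let $N_J$ be the number of multiplets of
isospin $J$ in an irreducible representation of $U(4)$, helicity multiplicities
included. Then}
\begin{equation}
\frac{N_J}{2J+1}\ \ge\ \frac{N_{J+1}}{2J+3}~.
\label{mono}
\end{equation}

\noindent{\it Proof.} Let $\ell_1>\ell_2>\ell_3>\ell_4$ be the shifted highest
weight. Weyl's formula for the character is
$\det(t_i^{\ell_j})/\prod_{i<j}(t_i-t_j)$. The isospin character $\chi(z)$ is its
value at $t=(z,z,z^{-1},z^{-1})$.

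Expand the determinant along its first two rows. Divided by $t_1-t_2$, the minor
with columns $a,b$ tends to $(\ell_a-\ell_b)z^{\ell_a+\ell_b-1}$, and similarly
for the complementary minor. Put $\alpha=\ell_1-\ell_2$, $\beta=\ell_2-\ell_3$,
$\gamma=\ell_3-\ell_4$ and $[K]=z^K+z^{-K}$. The six terms give
\begin{equation}
(z-z^{-1})^4\chi(z)=\alpha\gamma\,[K_3]-(\alpha+\beta)(\beta+\gamma)\,[K_2]
+\beta(\alpha+\beta+\gamma)\,[K_1]~,
\label{weyl}
\end{equation}
where
\[
K_1=|\alpha-\gamma|\ <\ K_2=\alpha+\gamma\ <\ K_3=\alpha+2\beta+\gamma~.
\]

Now write $\mu_n=N_J$ for $n=2J+1$, and set $\mu_0=0$ and $\mu_{-n}=-\mu_n$. Then
$(z-z^{-1})\chi=\sum_n\mu_nz^n$. The integers $n$ which occur have the parity
opposite to that of the $K_i$. With $T_n=\mu_{n-2}-2\mu_n+\mu_{n+2}$, the
coefficient of $z^k$ on the left of Eq.~(\ref{weyl}) is $T_{k-1}-T_{k+1}$.
Summing over $k>n$, we find for $n>0$
\begin{equation}
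T_n=\begin{cases}
-\beta(\alpha+\beta+\gamma)~, & K_1<n<K_2~,\\
\alpha\gamma~, & K_2<n<K_3~,\\
0~, & \mbox{otherwise}~.
\end{cases}
\end{equation}
The quantity $D_n=(n+2)\mu_n-n\mu_{n+2}$ satisfies
\begin{equation}
D_n-D_{n-2}=-nT_n~,\qquad D_{-1}=D_0=0~.
\end{equation}
So $D_n$ starts from zero, does not decrease while $n<K_2$, does not increase
afterwards, and vanishes for large $n$. Hence $D_n\ge0$, which is
Eq.~(\ref{mono}). $\Box$

\medskip\noindent{\it Proof of Theorem 1.} Under $\prod_cU(4)_c$ the Fock space
decomposes as $\bigoplus_\omega(\bigotimes_cV_{\omega_c})\otimes{\cal M}_\omega$,
with each $V_{\omega_c}$ irreducible. By Schur's lemma,
$W=\bigoplus_\omega1\otimes W_\omega$ with $W_\omega\ge0$. The operators $\Phi$,
$\Pi$ and $I_3^c$ act only on $\bigotimes_cV_{\omega_c}$. Color, momentum and the
gluons therefore enter only through the numbers $\Tr W_\omega\ge0$, and we may
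treat each $\omega$ separately.

Let $N_J$ now count the isospin multiplets of the {\it spectators}, meaning all
cells other than $c$, each multiplet being weighted by its eigenvalue of $\Phi$.
We claim that Eq.~(\ref{mono}) still holds. Call an isospin content {\it ordered}
if it obeys Eq.~(\ref{mono}). There are three observations.
\begin{itemize}
\item By the Lemma, every representation of $U(4)$ has an ordered content.
\item The symmetric power ${\rm Sym}^n(\mathbb C^2\otimes\mathbb C^2)$ has
$N_J=2J+1$ for $J=n/2,\,n/2-1,\dots$, and $N_J=0$ otherwise. Every ordered
content is thus a non-negative combination of those of $U(4)$ representations.
It follows that tensor products of ordered contents are ordered.
\item Multiplication by a non-increasing $\phi(J)\ge0$ preserves the order.
\end{itemize}
The claim follows by induction from the smallest sets $S$ to the largest.

Next, take a multiplet of isospin $j$ in the cell $c$. Couple it with a spectator
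multiplet $J$ to total isospin $I$, with $I_3=1/2$. The projection theorem gives
\begin{equation}
\langle I_3^c\rangle=\frac{\kappa_J}{4I(I+1)}~,\qquad
\kappa_J=I(I+1)+j(j+1)-J(J+1)~,
\label{proj}
\end{equation}
for $|I-j|\le J\le I+j$. Over this range $\sum_J(2J+1)\kappa_J=0$. Indeed, the sum
is minus twice the trace of the scalar product of the two isospins in the product
of multiplets $I\otimes j$.

The sequence $\kappa_J$ decreases and $\nu_J=N_J/(2J+1)$ does not increase. We
can therefore choose $\nu_*$ such that $(\nu_J-\nu_*)\kappa_J\ge0$ for all $J$ in
the range. Then
\begin{equation}
\sum_JN_J\kappa_J=\sum_J(2J+1)(\nu_J-\nu_*)\kappa_J\ \ge\ 0~.
\end{equation}
Summing over the multiplets $j$, over $\omega$, and in the case of $\Pi'$ over
$I$, we obtain the theorem. $\Box$

\medskip
Let us look at some examples, with $\Phi=1$ and exact isospin. Suppose first that
$m$ light partons all lie in different cells. By permutation symmetry each has
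$\langle2I_3^c\rangle=1/m$. An antiquark requires $m\ge5$, so
\begin{equation}
1<\frac{\bar d}{\bar u}=\frac{m+1}{m-1}\le\frac32~.
\end{equation}
The value $3/2$ is the one-pair ratio of the detailed balance model \cite{zzm}.
No configuration contributes negatively to $\bar d-\bar u$. The inequality of
Theorem~1 is therefore strict in every cell which is occupied in a dilute
configuration of non-zero weight, and the Gottfried sum is then below $1/3$.

Shared cells, where the Pauli principle acts, are more delicate. For one
antiquark in $c$, Eq.~(\ref{proj}) reduces to an isospin decomposition of
Nachtmann's type \cite{nacht},
\begin{equation}
\frac{\bar d}{\bar u}=\frac{3N_0+N_1}{2N_1}~.
\label{n01}
\end{equation}
Consider the color singlet $qqqq\bar q$ states, in which the four quarks form a
triplet. Write $k(J)$ for $k$ multiplets of isospin $J$. The content of a cell is
\[
\begin{array}{ll}
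n_c=1: & {\bf3}:\ 2(\frac12)~;\\[1mm]
n_c=2: & \bar{\bf3}:\ (0)+3(1)~,\quad{\bf6}:\ 3(0)+(1)~;\\[1mm]
n_c=3: & {\bf1}:\ 2(\frac12)+4(\frac32)~,\quad{\bf8}:\ 6(\frac12)+2(\frac32)~,\quad
{\bf10}:\ 2(\frac12)~;\\[1mm]
n_c=4: & {\bf3}:\ 3(0)+9(1)+3(2)~,\ \mbox{and other color representations.}
\end{array}
\]
Coupling the cells to a color triplet gives the following values.
\begin{center}
\begin{tabular}{c|ccccc}
quark occupations & 4 & 2+2 & 3+1 & 2+1+1 & 1+1+1+1\\ \hline
$N_0$ & 3 & 22 & 16 & 48 & 96\\
$N_1$ & 9 & 41 & 28 & 76 & 144\\
$\bar d/\bar u$ & 1 & 107/82 & 19/14 & 55/38 & 3/2
\end{tabular}
\end{center}
The first column shows that Theorem~1 is sharp with exact color.

The invariance of $W$ under helicity rotations cannot be dropped. Four quarks of
the {\it same} helicity in one cell can form a color triplet only with $J=1$, and
Eq.~(\ref{n01}) then gives $\bar d/\bar u=1/2$. The flavor-blind Pauli argument
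alone is thus false in a color singlet. The sign is restored by the sum over
helicities, through the Lemma.

We now ask how large the asymmetry can be. Call $W$ {\it color-blind} if it
commutes with the full $U(12)$ of each cell, so that color is summed over, as it
is in Eq.~(\ref{fd}). This is also the limit of the singlet projection when the
number $g$ of gluons in distinct modes is large. Indeed, the octet character
$\chi_8$ reaches its maximal modulus only on the center of $SU(3)$. Hence
$\int\chi_R\chi_8^g\,dU/\int\chi_8^g\,dU\to\dim R$ for every color representation
$R$ of zero triality.

\medskip\noindent{\bf Theorem 2.} {\it For a color-blind weight, with $\Phi=1$ and
exact isospin, one has in every cell
\begin{equation}
\bar u\le\bar d\le2\bar u~,\qquad \frac5{13}\,u\le d\le u~.
\label{bounds}
\end{equation}
The constants $2$ and $5/13$ cannot be improved.}

\medskip\noindent{\it Proof.} By Theorem~1 it remains to show that
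$\langle2I_3^c\rangle\le n_c/3$ for antiquarks and
$\langle2I_3^c\rangle\le4n_c/9$ for quarks. We may fix all the occupation numbers,
after which $W$ acts as a constant.

Divide each cell into six slots, labelled by color and helicity. An empty or
doubly filled slot has isospin 0, and a singly filled slot has isospin $1/2$. Let
$m$ be the total number of single slots, which is odd, and let $s_c$ of them lie
in $c$. Such a filling contains $d_m$ isospin doublets, with $d_1=1$, $d_3=2$,
$d_5=5$. By permutation symmetry it has $\langle2I_3^c\rangle=s_c/m$.

For $n_c\ge3$ we have $s_c/m\le1\le n_c/3$. For $n_c=2$, either $s_c=0$, or
$s_c=2$ and $m\ge3$, so $s_c/m\le2/3$. Only $n_c=1$ is left.

Let $P_k$ be the number of spectator fillings with $k=m-1$ single slots. We need
$\sum_mP_{m-1}d_m(1/m-\eta)\le0$, with $\eta=1/3$ for an antiquark and $\eta=4/9$
for a quark. Only the term $m=1$ is positive. Keeping also $m=5$ in the first case
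and $m=3$ in the second, we see that it suffices to prove
\begin{equation}
P_4\ge P_0\quad\mbox{(antiquark)}~,\qquad
P_2\ge\tfrac52P_0\quad\mbox{(quark)}~.
\label{pp}
\end{equation}
Now $P_0=0$ unless every spectator cell has an even occupation $2r$. Such a cell
has
\[
p_{2s}=\binom6{2s}\binom{6-2s}{r-s}
\]
fillings with $2s$ single slots. If it is partly filled, that is $1\le r\le5$,
then $p_2/p_0=r(6-r)/2\ge5/2$.

The spectators have net quark number 4 or 2, which is not a multiple of 12. At
least one of their cells is therefore partly filled, and this proves the second
inequality in (\ref{pp}). For the first, two partly filled cells give
$P_4\ge(25/4)P_0$. If there is only one, it holds four quarks or eight antiquarks,
and in both cases $p_4=p_0=15$.

Four quarks in one cell, with one antiquark, have $(P_0,P_2,P_4)=(15,60,15)$ and
give $\bar d=2\bar u$. Two quarks in one cell, with the third in $c$, have
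$(P_0,P_2)=(6,15)$ and give $d/u=5/13$. $\Box$

\medskip
The central values of $\bar d/\bar u$ found by SeaQuest \cite{seaquest} lie
between about 1.3 and 1.7, inside the range (\ref{bounds}). The bound on $d/u$ has
a different status. It implies $F_2^n/F_2^p\ge11/19$ in the parton model, which
the large-$x$ data violate \cite{marathon}. So no color-blind ensemble with
$\Phi=1$ can describe that valence region, whatever its spectrum. Theorem~1 is not
affected by this limitation, since it allows diquark forces.

Let us turn to the helicity distributions. Denote by $\sigma_c^f$ the number of
partons of flavor $f=u,d$ in the cell $c$ with positive helicity, minus the number
with negative helicity. Let $E_a$ be the spectral projectors of $\rho$ for its
non-zero eigenvalues, and write $\widehat O=\sum_aE_aOE_a$. We describe the proton
of helicity $\pm$ by
\begin{equation}
\rho_\pm=\rho\,(1\pm\tanh Q)~,\qquad
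Q=\sum_c\big(\lambda_u\widehat\sigma_c^{\,u}+\lambda_d\widehat\sigma_c^{\,d}\big)~.
\label{pol}
\end{equation}

This choice is again dictated by entropy. Any pair of states commuting with
$\rho$ and averaging to $\rho$ has the form $\rho(1\pm X)$. Its mean entropy is
strictly concave in $X$. With Lagrange multipliers $\lambda_f$ for the axial
charges, the stationarity condition is ${\rm artanh}\,X=Q$.

Reversing all light helicities preserves $\rho$ and changes the sign of $Q$. Hence
$\Tr\rho_\pm=1$, and the unpolarized distributions of $\rho_\pm$ are exactly those
of $\rho$. Theorems~1 and~2 thus apply unchanged.

\medskip\noindent{\bf Theorem 3.} {\it (i) In the state $\rho_+$, one has
$\lambda_u\langle\sigma_c^u\rangle+\lambda_d\langle\sigma_c^d\rangle\ge0$ in every
cell. In particular, if only $g_A$ is constrained, so that $\lambda_d=-\lambda_u$,
then $g_A>0$ implies
\begin{equation}
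\Delta\bar u(x,k_T)\ge\Delta\bar d(x,k_T)~,\qquad
\Delta u(x,k_T)\ge\Delta d(x,k_T)~.
\end{equation}
(ii) With $\Pi'$ and $\Phi=1$, each of the two terms is non-negative. If the first
moments of $\Delta u+\Delta\bar u$ and $\Delta d+\Delta\bar d$ are respectively
positive and negative, then at every $x$ and $k_T$}
\begin{equation}
\Delta\bar u\ge0\ge\Delta\bar d~,\qquad\Delta u\ge0\ge\Delta d~.
\end{equation}

\noindent{\it Proof.} In case (i), let $F\in U(4)_c$ exchange the two helicities
in the cell $c$ only, and put
$\delta=\lambda_u\sigma_c^u+\lambda_d\sigma_c^d$. In case (ii), let $F$ do so for
the flavor $f$ only, and put $\delta=\lambda_f\sigma_c^f$. In both cases $F$
commutes with $\rho$, hence with each $E_a$. Moreover
\[
F\widehat\delta F^\dagger=-\widehat\delta~,\qquad
Q'\equiv FQF^\dagger=Q-2\widehat\delta~.
\]
It follows that $\Tr\rho\,\delta=0$ and
\[
\Tr\rho_+\delta=\Tr\rho\,\widehat\delta\tanh Q=-\Tr\rho\,\widehat\delta\tanh Q'~.
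\]
Adding the last two expressions gives
\begin{equation}
4\,\Tr\rho_+\delta=\Tr\rho\,(Q-Q')(\tanh Q-\tanh Q')~.
\end{equation}
On the range of $E_a$, $\rho$ is a positive constant. Let $|i\rangle$ and
$|j'\rangle$ be eigenvectors of $Q$ and $Q'$ in this range, with eigenvalues $Q_i$
and $Q'_j$. As in Klein's trace inequality, the contribution of this range is a
positive multiple of
\[
\sum_{i,j}|\langle i|j'\rangle|^2(Q_i-Q'_j)(\tanh Q_i-\tanh Q'_j)\ \ge\ 0~.
\]
Thus $\Tr\rho_+\delta\ge0$.

Summing over the cells shows that each multiplier has the sign of the
corresponding axial charge. It cannot vanish if that charge is non-zero. In case
(i) one would then have $\rho_+=\rho$. In case (ii), $\rho_+$ would be invariant
under reversal of the helicities of the flavor $f$. $\Box$

\medskip
The measured $g_A\simeq1.27$ is within reach of Eq.~(\ref{pol}). Take
$\lambda_u=-\lambda_d=\lambda$, $\Phi=1$ and exact isospin. Let $\vec I_R$ be the
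isospin of the positive-helicity quarks and negative-helicity antiquarks, and
$\vec I_L$ that of the other light partons. The projection theorem gives
$Q/\lambda=\frac43(\vec I_R^{\,2}-\vec I_L^{\,2})$. For five partons in different
cells, $|Q|/\lambda$ takes the values $1,\ 5/3,\ 7/3$ with weights $7:7:2$. So
$g_A$ runs continuously from 0 to $35/24$ as $\lambda$ runs from 0 to $\infty$.

The inequalities $\bar u\le\bar d\le2\bar u$ and $\Delta\bar u\ge\Delta\bar d$
persist at higher $Q^2$ at leading order. The combinations $\bar d-\bar u$ and
$\Delta\bar u-\Delta\bar d$ evolve with the non-singlet kernel, which preserves
positivity \cite{blt}. The combination $2\bar u-\bar d$ has in addition a positive
gluon source. For the $W^+/W^-$ ratio proposed as a test in \cite{sbb}, Theorem~2
therefore gives
\[
u/d\ \le\ R_W(y=0)\ \le\ 2u/d~,
\]
where $u$ and $d$ are taken at $x=M_W/\sqrt s$.

\section{Transverse momentum dependence and angular momentum}

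No separate ansatz is needed for the transverse momentum dependence, since the
cells already carry $\vec k_T$. When Eq.~(\ref{cons}) is imposed, the momentum and
transverse energy sum rules of \cite{sbb} hold in every configuration. The
Cauchy-Schwarz inequality for the other partons gives
$k_T^2\le(1-x)(M^2-k_T^2/x)$, that is
\begin{equation}
k_T^2\le x(1-x)M^2~.
\end{equation}
The distributions vanish outside this region, which is familiar from the covariant
parton model \cite{zavada}. They also vanish at $x=1$. The Fermi-Dirac forms have
neither property.

The Melosh-Wigner rotation used in \cite{sbb} multiplies each helicity
distribution by $\cos2\theta=p_z/p_0$. This factor is flavor independent and is
non-negative for $p_z\ge0$. The inequalities of Theorem~3 therefore survive the
rotation, before and after integration over $k_T$.

It remains to discuss the total angular momentum $J_z$, which we have not yet
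imposed. Suppose that the set of momenta has no point with $k_T=0$ and is
invariant under rotation by $2\pi/L$, with $L$ prime to 3. On such a set $J_z$ is
defined modulo $L$, and $L$ may be as large as we wish. Assume that $\rho$, and
hence $\rho_+$, commutes with $R=e^{-2\pi iJ_z/L}$. The projector on
$J_z\equiv1/2$ is
\[
{\cal P}=\frac1L\sum_{r=0}^{L-1}e^{i\pi r/L}R^r~.
\]
If a rotation of order $d>1$ left the occupation numbers $\{n_c\}$ unchanged, then
$d$ would divide both $L$ and the net quark number 3. This is impossible, so each
$R^r$ with $0<r<L$ changes the occupation numbers. Since $\rho_+$ commutes with
all $n_c$, we obtain
\[
\Tr\rho_+{\cal P}O=\frac1L\,\Tr\rho_+O
\]
for every observable $O$ which commutes with all $n_c$. Projecting on
$J_z\equiv1/2$ therefore changes none of the azimuthally integrated distributions.
The orbital motion absorbs the constraint.

\medskip
To conclude, the inequalities $\bar d\ge\bar u$ and $\Delta\bar u\ge\Delta\bar d$
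do not depend on the Fermi-Dirac ansatz, on fitted potentials or on a
thermodynamic limit. They hold at every momentum for a finite system with exact
color and isospin. They are consequences of the statistical hypothesis, not
theorems of QCD, and they do not determine the shapes of the distributions. Two
questions remain open. We have not proved the upper bound $\bar d/\bar u\le2$ for
general color singlet ensembles. Also, the separate signs of $\Delta\bar u$ and
$\Delta\bar d$ are established with exact color and valence numbers, but without
the projection on total isospin.

\end{document}
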